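\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notations}{Notations}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\kb{\overline{k}}
\def\Fb{\overline{\mathbb{F}}_p}
\def\tpi{\widetilde{\pi}}
\def\tth{\widetilde{\theta}}
\def\trd{\operatorname{tr.deg}}
\def\ord{\operatorname{ord}}
\def\GL{\mathrm{GL}}
\def\Li{\mathrm{Li}}
\def\Fr{\mathrm{Fr}}

\begin{document}

\title[Mahler values and periods]{Independence of Mahler values and periods in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Faverjon proved that, over number fields, values of Mahler functions generate linearly disjoint fields when their bases or their points are multiplicatively independent. We settle the same problem over function fields of characteristic $p$. The statement holds for all bases that are not powers of $p$. The remaining values, together with all periods of $t$-motives, generate one further field, linearly disjoint from the others. In particular, a transcendental period is not automatic in any base. Inside this last field, we compare the multiple zeta values attached to different rings $\F_q[\theta]$. Every dependence between different rings comes from monomial relations among their Carlitz periods, and we determine when these occur.
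\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and put $k=\F_p(T)$. Let $\C_\infty$ be the completed algebraic closure of $k_\infty=\F_p(\!(1/T)\!)$, with absolute value $|\cdot|$, and let $\kb$ be the algebraic closure of $k$ in $\C_\infty$. Any place of any global function field fits this setting, since we may take for $T$ a function with a pole there.

Let $d\geq2$. A \emph{$d$-Mahler function} is a coordinate of a vector $F\in K[\![z]\!]^n$, convergent near $0$, such that
\begin{equation}\label{mahler}
F(z)=B(z)F(z^d),
\end{equation}
where $K\subset\kb$ is finite over $k$ and $B$ is a square matrix over $K(z)$. For $\alpha\in\kb$ with $0<|\alpha|<1$, let $\mathbf M_{d,\alpha}$ be the field generated over $\kb$ by the values at $\alpha$ of the $d$-Mahler functions converging at $\alpha$. Two pairs $(d,\alpha)$ and $(d',\alpha')$ are \emph{equivalent} if $d,d'$ are multiplicatively dependent and $\alpha,\alpha'$ are multiplicatively dependent.

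The problem studied here is how the fields $\mathbf M_{d,\alpha}$ are related to each other. Over number fields, where it originates in Mahler's work, it was recently solved in \cite{AFa,AFb}.

\begin{thm}[Adamczewski--Faverjon 2026]\label{AF}
The algebras of values of Mahler functions over $\overline{\Q}$ attached to pairwise inequivalent pairs $(d,\alpha)$ are linearly disjoint over $\overline{\Q}$.
\end{thm}

The proof depends on results derived from the Subspace Theorem, which fails in characteristic $p$. In that setting, Fernandes \cite{Fe} proved Nishioka's theorem for one system at one point. Goto and Tanaka \cite{GT} obtained a criterion in several variables for a single base prime to $p$. To our knowledge, no general result covering several bases and several points was available.

In fact Theorem \ref{AF} is false in characteristic $p$. The $p$-Mahler function
$$f(z)=\sum_{n\geq0}T^nz^{p^n}=z+Tf(z^p)$$
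has infinitely many zeros in the open unit disc. It is therefore transcendental, and by \cite{Fe} so are its values at nonzero algebraic points. However $f(\alpha+\beta)=f(\alpha)+f(\beta)$, while $\alpha=T^{-2}$, $\beta=(T+1)^{-1}$ and $\alpha+\beta$ are multiplicatively independent.

Powers of $p$ are special for a second reason: as Denis discovered \cite{De98,De06}, they give access to periods (see the survey \cite{Pe}). We call \emph{base ring} a ring $A=\F_q[\theta]$, where $q$ is a power of $p$, $\theta\in\kb$ and $|\theta|>1$. For a power series $\psi$ in $t$, let $\psi^{(j)}$ be obtained by raising its coefficients to the power $q^j$. As in \cite{ABP}, consider an equation
$$\psi^{(-1)}=\Phi\psi,\qquad \Phi\in\mathrm{Mat}_n(\kb[t]),\qquad \det\Phi\in\kb^*(t-\theta)^{\N},$$
where $\psi$ is a vector of entire series with coefficients in a finite extension of $k_\infty$. We call the coordinates of $\psi(\theta)$ \emph{periods over $A$}.

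Let $\mathbf F$ be the field generated by all the $\mathbf M_{d,\alpha}$ with $d$ a power of $p$, and by all periods over all base rings. It contains the periods and logarithms of Drinfeld modules over $\kb$ at algebraic points \cite{CP}, and Thakur's multiple zeta values \cite{Ch}. Our first result is the following.

\begin{thm}\label{main}
Let $(d_1,\alpha_1),\dots,(d_r,\alpha_r)$ be pairwise inequivalent, and assume that no $d_i$ is a power of $p$. Then the fields $\mathbf F,\mathbf M_{d_1,\alpha_1},\dots,\mathbf M_{d_r,\alpha_r}$ are linearly disjoint over $\kb$.
\end{thm}

The $d_i$ may be divisible by $p$. By Christol's theorem, the transcendence of a Laurent series means that it is not $p$-automatic. For periods, we can now exclude every other base.

\begin{cor}\label{auto}
Let $\F_q[\theta]$ be a base ring and let $\xi\in\mathbf F\cap\F_q(\!(1/\theta)\!)$ be transcendental, for instance a multiple zeta value. Then the sequence of coefficients of $\xi$ is not $d$-automatic for any $d\geq2$.
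\end{cor}

We then look inside $\mathbf F$. Given a base ring $A$, fix $\tth$ with $\tth^{q-1}=-\theta$ and put $\ell_i=\prod_{j=1}^i(\theta-\theta^{q^j})$. The Carlitz period and the Carlitz multiple polylogarithms are
$$\tpi_A=\tth^{q}\prod_{j\geq1}(1-\theta^{1-q^j})^{-1},\qquad
\Li_{s_1,\dots,s_r}(a_1,\dots,a_r)=\sum_{i_1>\dots>i_r\geq0}\frac{a_1^{q^{i_1}}\cdots a_r^{q^{i_r}}}{\ell_{i_1}^{s_1}\cdots\ell_{i_r}^{s_r}},$$
where $s_j\geq1$, $a_j\in\kb$ and $|a_j|<|\tth|^{qs_j}$. Let $\mathbf P_A$ be the field that all these numbers generate over $\kb$. It contains the multiple zeta values of $A$ \cite[Theorem 5.5.2]{Ch}.

For fixed $\theta$ and varying $q$, independence was established by Denis \cite{De98} for the periods, by Chang, Papanikolas and Yu \cite{CPY} for zeta values, and by Matsuzuki \cite{Ma} for multiple zeta values. We let $\theta$ vary as well. The criterion of \cite{ABP} does not apply directly here, since $t$ would have to take several values at once. Moreover, new relations appear. For $q=4$, a comparison of the products gives, up to a cube root of unity,
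$$\prod_{c\in\F_4^*}\tpi_{\F_4[\theta^2+c\theta]}=\tpi_{\F_4[\theta^4+\theta]}\cdot\tpi_{\F_4[\theta]}^{\,2}.$$
This mirrors the Brauer relation of the Klein four-group. To describe the general case, let $\mathcal G=\mathrm{Aut}(\kb/\Fb)$, and let $\chi_A:\mathcal G\to\{0,1\}$ be the indicator function of the subgroup
$$H_A=\{\sigma\in\mathcal G:\ \sigma(\theta)=\theta^{q^n}\text{ for some }n\in\Z\}.$$
Two base rings are \emph{equivalent} if one is the image of the other under $x\mapsto x^{p^n}$ for some $n\in\Z$. The same map then relates their fields $\mathbf P_A$.

\begin{thm}\label{rings}
Let $A_1,\dots,A_m$ be pairwise inequivalent base rings, and put $\Pi=\kb(\tpi_{A_1},\dots,\tpi_{A_m})$.
\begin{enumerate}
\item The transcendence degree of $\Pi$ over $\kb$ is the rank $\varrho$ of $\chi_{A_1},\dots,\chi_{A_m}$ over $\Q$. The vectors $n\in\Z^m$ with $\prod_i\tpi_{A_i}^{\,n_i}\in\kb$ form a group of rank $m-\varrho$.
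\item For each $i$, let $S_i$ be a family in $\mathbf P_{A_i}$ that is algebraically independent over $\kb(\tpi_{A_i})$. Then the family $(S_1,\dots,S_m)$ is algebraically independent over $\Pi$.
\end{enumerate}
\end{thm}

Both theorems rest on one transcendence statement, proved in the appendix. It uses a functional equation only through the following consequence, where $h$ is the logarithmic Weil height and powers of tuples are taken coordinatewise.

\begin{defn}
Let $\beta\in\kb^{\,l}$ with $0<|\beta_j|<1$. A vector $f$ of series in $K[\![z_1,\dots,z_l]\!]$, with $K/k$ finite, is \emph{$d$-admissible at $\beta$} if it converges on the polydisc $|z_j|\leq|\beta_j|$ and there are invertible matrices $U_n$ over $K$ such that
$$f(\beta^{d^n})=U_nf(\beta),\qquad h(U_n)=O(d^n)\qquad(n\geq0).$$
\end{defn}

\begin{thm}\label{transc}
Let $d_1,\dots,d_r\geq2$ be pairwise multiplicatively independent. For each $i$, let $f_i(\mathbf z_i)$ be $d_i$-admissible at a point $\beta_i$ whose coordinates are multiplicatively independent. If $d_i$ is a power of $p$, assume that $\beta_i$ has only one coordinate. Then
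$$\trd_{\kb}\big(f_1(\beta_1),\dots,f_r(\beta_r)\big)=\sum_{i=1}^r\trd_{\kb(\mathbf z_i)}\big(f_i(\mathbf z_i)\big).$$
\end{thm}

To meet the condition on powers of $p$, we expand all the algebraic numbers involved in a single uniformizer. We take this technique from Estienne \cite{Es}, who attributes it to Adam and Denis and uses it for Carlitz logarithms over one base ring.

\section{Linear disjointness of Mahler values}

\begin{notations}\mbox{}
\begin{itemize}
\item $K$ is a finite extension of $k$ in $\kb$, enlarged whenever needed.
\item $h$ is the absolute logarithmic height on $\kb$. The height of a matrix is the affine height of the family of its entries.
\item $F^{[j]}$ is the $j$-th Hasse derivative of $F$.
\item $z^\mu=z_1^{\mu_1}\cdots z_l^{\mu_l}$ for $\mu\in\Z^l$.
\end{itemize}
\end{notations}

For matrices of a fixed size we have $h(UV)\leq h(U)+h(V)$ and $h(U^{-1})=O(h(U))$. Hence a convergent vector $f$ is admissible as soon as $f(\beta^{d^n})=B_nf(\beta^{d^{n+1}})$ with $B_n$ invertible over $K$ and $h(B_n)=O(d^n)$.

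Vectors that are $d$-admissible at the same point can be concatenated. A vector that is $d$-admissible at $\beta$ is also $d^a$-admissible at $\beta^{d^b}$ for $a\geq1$ and $b\geq0$. Its values at these two points generate the same field over $\kb$.

\subsection{Removing the singularities}

The lemmas of this subsection and of \S\ref{several} have counterparts in characteristic zero in \cite{AFa,AFb}. We give proofs that are valid in characteristic $p$.

\begin{lm}\label{regular}
Every finite subset of $\mathbf M_{d,\alpha}$ lies in a field $\kb(g(\alpha'))$, where $\alpha'=\alpha^{d^b}$ for some $b\geq0$ and $g$ is $d$-admissible at $\alpha'$.
\end{lm}

\begin{proof}
It is enough to treat one value $f(\alpha)$, where $f\neq0$ is a coordinate of a solution $F$ of \eqref{mahler}. Choose $a$ such that $F$ converges at $\alpha^{d^a}$ and $B$ has no pole at $\alpha^{d^n}$ for $n\geq a$. Iterating \eqref{mahler} gives $f(z)=C(z)F(z^{d^a})$ for a row $C$ over $K(z)$. Let $J\geq0$ bound the order of the pole of $C$ at $\alpha$, and put $G=(F^{[j]})_{0\leq j\leq J}$. Expanding at $z=\alpha$ shows that $f(\alpha)$ is a $K$-linear combination of the coordinates of $G(\alpha^{d^a})$.

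The product and chain rules give $G(z)=B_1(z)G(z^d)$, where the finite poles of $B_1$ are poles of $B$. So $f(\alpha)$ is a linear combination of the coordinates of $G(\alpha^{d^n})$ for every $n\geq a$.

Let $g$ be a maximal $K(z)$-linearly independent subfamily of $G$. Then $G=Rg$ and $g(z)=B_2(z)g(z^d)$ for matrices $R,B_2$ over $K(z)$. A row annihilating $B_2$ annihilates $g$, so $B_2$ is invertible. It now suffices to choose $b\geq a$ such that $R$, $B_2$ and $B_2^{-1}$ have no pole at $\alpha^{d^n}$ for $n\geq b$.
\end{proof}

\subsection{Interpolation of the elements of $\mathbf F$}

A \emph{chart} is a triple $(L,u,Q)$, where $L\subset\kb$ is a finite extension of $k$ with constant field $\F_Q$, $u\in L$, and the closure of $L$ in $\C_\infty$ is $\F_Q(\!(u)\!)$. Every finite extension of $k_\infty$ is the closure of a finite extension of $k$, to which we may adjoin the residue field. Hence $L$ and $\F_Q(\!(u)\!)$ can be made to contain any given finite extensions of $k$ and $k_\infty$ respectively.

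For $a=\sum a_nu^n\in\F_Q(\!(u)\!)$, put $\widehat a(z)=\sum a_nz^n$. Then
\begin{equation}\label{hat}
\widehat a(z^Q)=\widehat a(z)^Q,\qquad \widehat a(u^{Q^n})=a^{Q^n}.
\end{equation}
If $|a|\leq1$, the Gauss norm of $\widehat a$ on the disc $|z|\leq|u|$ is $|a|$.

\begin{lm}\label{frob}
Every finite subset of $\mathbf F$ lies in a field $\kb(f(u))$, where $(L,u,Q)$ is a chart and $f$ is $Q$-admissible at $u$.
\end{lm}

\begin{proof}
We treat each generator of $\mathbf F$ in an arbitrary sufficiently large chart, and then concatenate.

For a Mahler value, Lemma \ref{regular} provides a vector $g$ that is $p^a$-admissible at some $\alpha$. If $\alpha\in L$ and $Q$ is a power of $p^a$, then $f(z)=g(\widehat\alpha(z))$ converges for $|z|\leq|u|$. By \eqref{hat} we have $f(u^{Q^n})=g(\alpha^{Q^n})$, so $f$ is admissible.

For a period over $\F_q[\theta]$, write $\psi=\sum_j\psi_jt^j$. Assume that $Q=q^e$ and that all $\psi_j$ have coordinates in $\F_Q(\!(u)\!)$. As $\psi$ is entire, $\theta^j\psi_j\to0$. Choose $N$ with $|u^N\psi_j|\leq1$ for all $j$, and put
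$$f(z)=z^N\sum_{j\geq0}\theta^j\,\widehat{\psi_j}(z).$$
This sum converges both $z$-adically and for the Gauss norm, and its coefficients lie in $\F_Q[\theta]$. By \eqref{hat}, $f(u^{Q^n})=u^{NQ^n}\psi^{(en)}(\theta)$. On the other hand,
$$\psi(\theta)=\Phi^{(1)}(\theta)\cdots\Phi^{(en)}(\theta)\,\psi^{(en)}(\theta).$$
For $j\geq1$, the matrix $\Phi^{(j)}(\theta)$ has entries in a fixed field $K$ and height $O(q^j)$. It is invertible because $\theta\neq\theta^{q^j}$. Hence $f$ is admissible.
\end{proof}

\subsection{Passing to several variables}\label{several}

The next lemma goes back to Loxton and van der Poorten \cite{LvdP}.

\begin{lm}\label{cone}
Let $\alpha_1,\dots,\alpha_r\in\kb$ with $0<|\alpha_i|<1$. There is a point $\beta\in\kb^{\,l}$, with multiplicatively independent coordinates of absolute value $<1$, such that $\alpha_i=\zeta_i\beta^{\mu_i}$ for roots of unity $\zeta_i$ and vectors $\mu_i\in\N^l$.
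\end{lm}

\begin{proof}
The group $\kb^*/\Fb^*$ is a $\Q$-vector space. Let $V$ be the span of the $\alpha_i$. The valuation is a linear form $v:V\to\Q$, positive on each $\alpha_i$. Choose a rational simplex of full dimension in the hyperplane $v=1$ that contains all the points $\alpha_i/v(\alpha_i)$. Its vertices form a basis of $V$ in which the $\alpha_i$ have nonnegative coordinates. Divide this basis by a common denominator of the coordinates, and lift it to $\kb^*$.
\end{proof}

\begin{lm}\label{rays}
Let $\mu_1,\dots,\mu_r\in\N^l$ be nonzero and pairwise non-proportional. For each $i$, let $g_i$ be a family in $\kb[\![x]\!]$ that is algebraically independent over $\kb(x)$. Then the family $(g_1(z^{\mu_1}),\dots,g_r(z^{\mu_r}))$ is algebraically independent over $\kb(z_1,\dots,z_l)$.
\end{lm}

\begin{proof}
We use induction on $r$. After renumbering, $\mu_1$ spans an extremal ray of the cone generated by the $\mu_i$. So there is a linear form $\omega$ with $\omega(\mu_1)=0$ and $\omega(\mu_i)>0$ for $i>1$. Write a polynomial relation as
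$$\sum_jm_j(z^{\mu_1})R_j(z)=0,$$
where the $m_j$ are distinct monomials in $g_1$ and $R_j\in\kb[z][g_i(z^{\mu_i}):i>1]$.

Only finitely many exponents of $R_j$ have a given image under $\omega$. Hence the part of $R_j$ supported on a coset $\nu+\Z\mu_1$ has the form $z^\nu R_{j,\nu}(z^{\mu_1})$, where $R_{j,\nu}$ is a Laurent polynomial. On this coset the relation reads $\sum_jm_j(x)R_{j,\nu}(x)=0$, which forces $R_{j,\nu}=0$. Thus all the $R_j$ vanish, and the induction hypothesis applies.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Over an algebraically closed field, free extensions are linearly disjoint \cite[VIII, Theorem 4.12]{La}. Freeness can be tested on finitely generated subfields, and it passes to subfields. By Lemmas \ref{regular} and \ref{frob}, it therefore suffices to show that
\begin{equation}\label{add}
\trd_{\kb}\big(f(u),g_1(\alpha_1),\dots,g_r(\alpha_r)\big)=\trd_{\kb}\big(f(u)\big)+\sum_i\trd_{\kb}\big(g_i(\alpha_i)\big)
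\end{equation}
when $f$ is $Q$-admissible at $u$ and $g_i$ is $d_i$-admissible at $\alpha_i$. Here each $\alpha_i$ has been replaced by a power of itself, which preserves the hypothesis.

Sort the indices according to multiplicative dependence of the $d_i$, and consider one class $I$. We may assume that $d_i=d$ for $i\in I$. The points $\alpha_i$, $i\in I$, are pairwise multiplicatively independent. Write $\alpha_i=\zeta_i\beta^{\mu_i}$ as in Lemma \ref{cone}, so that the $\mu_i$ are pairwise non-proportional. Raising $\beta$ and the $\alpha_i$ to a power $d^b$, we may assume that the orders of the $\zeta_i$ are prime to $d$. Replacing $d$ by a power, we then have $\zeta_i^d=\zeta_i$. The vector
$$f_I(z)=\big(g_i(\zeta_iz^{\mu_i})\big)_{i\in I}$$
satisfies $f_I(\beta^{d^n})=(g_i(\alpha_i^{d^n}))_{i\in I}$, so it is $d$-admissible at $\beta$. By Lemma \ref{rays}, its transcendence degree over $\kb(z)$ is $\sum_{i\in I}\trd_{\kb(x)}(g_i)$.

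Apply Theorem \ref{transc} to $f$ and all the $f_I$. The left side of \eqref{add} is then $\trd_{\kb(x)}(f)+\sum_i\trd_{\kb(x)}(g_i)$. The same theorem, applied to $f$ and to each $g_i$ separately, identifies this number with the right side.
\end{proof}

\subsection{Application to automata}

\begin{proof}[Proof of Corollary \ref{auto}]
We may discard the polynomial part of $\xi$. Suppose that its coefficients form a $d$-automatic sequence $(a_n)$. If $d$ is a power of $p$, Christol's theorem \cite[Chapter 12]{AS} makes $\xi$ algebraic.

Otherwise, recall that there are only finitely many subsequences $(a_{d^jn+i})_n$ with $0\leq i<d^j$. Their generating series satisfy a system \eqref{mahler} with polynomial entries. Hence $\xi\in\mathbf F\cap\mathbf M_{d,1/\theta}$, and this intersection is $\kb$ by Theorem \ref{main}. Both cases contradict the hypothesis. The transcendence of multiple zeta values is proved in \cite{Ch}.
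\end{proof}

\section{Algebraic independence for different base rings}

Let $A_i=\F_{q_i}[\theta_i]$ be as in Theorem \ref{rings}, and write $\chi_i=\chi_{A_i}$. For each $i$, fix finitely many polylogarithm values over $A_i$. Choose a chart $(L,u,Q)$ such that $L$ contains the fields $\F_{q_i}$, the elements $\tth_i$ and the arguments of these polylogarithms. Let $\varphi$ be the $\kb$-linear substitution $z\mapsto z^Q$.

\subsection{The interpolating series}

We drop the index $i$ for the moment and write $Q=q^e$. Put
$$\varpi_n(z)=\prod_{j=1}^n\big(1-\theta\,\widehat\theta(z)^{-q^j}\big),\qquad\Omega=\lim_{n\to\infty}\varpi_n,\qquad\delta=\varpi_e.$$
For a value $\Li_{s_1,\dots,s_r}(a_1,\dots,a_r)$, set $b_t=a_t\tth^{-qs_t}$ and $w_t=s_1+\dots+s_t$, with $w_0=0$. Note that $|b_t|<1$. For $0\leq j\leq l\leq r$, define
$$G_{l,j}(z)=\sum_{n_{j+1}>\dots>n_l\geq0}\ \prod_{t=j+1}^l\frac{\widehat{b_t}(z)^{q^{n_t}}}{\varpi_{n_t}(z)^{s_t}},\qquad G_{j,j}=1.$$
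In depth one, these are series considered in \cite{Es}, which extend those of \cite{De06}.

On the disc $|z|\leq|u|$, each $\varpi_n$ is a unit of Gauss norm $1$. The product and the sums converge for this norm, and also $z$-adically. They thus define series in $K[\![z]\!]$ that converge on the disc. Since $\ell_n=\tth^{q^{n+1}-q}\varpi_n(u)$, we have
\begin{equation}\label{values}
\tpi_A=\tth^{q}\,\Omega(u)^{-1},\qquad\Li_{s_1,\dots,s_r}(a_1,\dots,a_r)=\tth^{qw_r}G_{r,0}(u).
\end{equation}

\subsection{The system and its Galois group}

By \eqref{hat}, $\varpi_{n+e}=\delta\varphi(\varpi_n)$ and $\Omega=\delta\varphi(\Omega)$. Let $c_{l,j}$ be the part of the sum $G_{l,j}$ in which all indices are $<e$, with $c_{j,j}=1$. Separating the indices $\geq e$ from the others gives
$$G_{l,j}=\sum_{t=j}^lc_{l,t}\,\delta^{w_j-w_t}\varphi(G_{t,j}).$$
Hence the lower triangular matrices $Y=(\Omega^{-w_j}G_{l,j})_{l,j}$ and $B=(c_{l,t}\delta^{-w_t})_{l,t}$ satisfy $Y=B\varphi(Y)$. The entries of $B(u^{Q^n})$ are fixed polynomials in the numbers $b_t^{Q^n}$ and $(1-\theta^{1-q^jQ^n})^{-1}$, $1\leq j\leq e$. This matrix is therefore invertible over $K$, of height $O(Q^n)$.

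Let $\Psi_i$ be the block diagonal matrix formed by $(\Omega_i^{-1})$ and by the matrices $Y$ of the values chosen over $A_i$. Put $\Psi=\Psi_1\oplus\dots\oplus\Psi_m$. The entries of any collection of blocks form a $Q$-admissible vector at $u$, so Theorem \ref{transc} yields:

\begin{prop}\label{special}
For any collection of blocks of $\Psi$, the transcendence degree of their entries over $\kb(z)$ equals that of their values at $u$ over $\kb$.
\end{prop}

Let $X/\F_Q$ be the smooth projective curve with function field $L$. The fields $\kb$ and $\F_Q(\!(z)\!)$ are linearly disjoint over $\F_Q$. So $\mathcal K_0=\kb(\widehat a:a\in L)$ is the function field of $X_{\kb}$, and it is finite over $\kb(z)$. Put
$$\mathcal L=\bigcup_n\kb(\!(z^{1/Q^n})\!),\qquad\mathcal K=\bigcup_n\varphi^{-n}(\mathcal K_0).$$
Then $\mathcal K$ is the perfect closure of $\mathcal K_0$, so $\mathcal L/\mathcal K$ is separable. Also, $\varphi$ is an automorphism of both fields, with fixed field $\kb$. These are the hypotheses of \cite[Theorem 4.2.11]{Pa}, which states the following.

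\begin{thm}[Papanikolas 2008]\label{galois}
Let $W\in\GL_n(\mathcal L)$ with $\varphi(W)W^{-1}\in\GL_n(\mathcal K)$. Let $\Gamma_W$ be the smallest closed $\kb$-subscheme of $\GL_n$ containing the point
$$(W\otimes1)^{-1}(1\otimes W)\in\GL_n(\mathcal L\otimes_{\mathcal K}\mathcal L).$$
Then $\Gamma_W$ is a subgroup scheme, and $\operatorname{Spec}\mathcal K[W,1/\det W]$ is a torsor under it. In particular, $\dim\Gamma_W=\trd_{\mathcal K}(W)$.
\end{thm}

Two facts follow from the definition. First, $\Gamma_W$ lies in every closed $\kb$-subgroup that contains $W$. Second, $\Gamma_{W\oplus W'}$ lies in $\Gamma_W\times\Gamma_{W'}$, and both projections are dominant, hence surjective.

\subsection{Relations among the periods}

For $a,b\in\kb\setminus\Fb$, we have
$$h(a)/h(b)=[\Fb(a,b):\Fb(a)]/[\Fb(a,b):\Fb(b)].$$
This ratio is $\mathcal G$-invariant. Hence, for $\sigma\in\mathcal G$, the number $\lambda(\sigma)=h(\sigma a)/h(a)$ does not depend on $a$.

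\begin{lm}\label{distinct}
If $H_A=H_{A'}$, then $A$ and $A'$ are equivalent.
\end{lm}

\begin{proof}
We have $\lambda(H_A)=q^{\Z}$, so $q=q'$. The fixed field of $\{\sigma\in H_A:\lambda(\sigma)=1\}$ is the perfect closure of $\Fb(\theta)$. After replacing $\theta'$ by some $\theta'^{\,p^n}$, $n\in\Z$, we may thus assume that $\theta'$ lies in $\Fb(\theta)$ and is not a $p$-th power there. The extension $\Fb(\theta)/\Fb(\theta')$ is then separable and purely inseparable, so it is trivial.

Thus $\theta'$ is a M\"obius transform of $\theta$. As $|\theta|,|\theta'|>1$, it has the form $a\theta+b$ with $a,b\in\Fb$. An element $\sigma$ with $\sigma\theta=\theta^q$ must satisfy $\sigma\theta'=\theta'^{\,q}$, which gives $a,b\in\F_q$.
\end{proof}

Let $\iota_i$ be the inseparable degree of $L/\F_Q(\theta_i)$. For $n\in\Z^m$, write $\Omega^n=\prod_i\Omega_i^{n_i}$ and $\delta^n=\prod_i\delta_i^{n_i}$. The next proof sums divisors along orbits, a usual device for difference equations of rank one.

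\begin{lm}\label{torus}
Some positive power of $\Omega^n$ lies in $\mathcal K$ if and only if $\sum_in_i\iota_i\chi_i=0$.
\end{lm}

\begin{proof}
The points of $X(\kb)\setminus X(\Fb)$ are the $\F_Q$-embeddings $L\to\kb$, that is, the restrictions to $L$ of the elements $\sigma\in\mathcal G$. On $\mathcal K_0$, the map $\varphi$ is the pull-back by the Frobenius endomorphism $\Fr$ of $X$. This endomorphism is bijective on points and sends $\sigma$ to $\sigma^Q$. Its finite orbits are those in $X(\Fb)$, and $\ord_P(\varphi g)=Q\ord_{\Fr P}(g)$. For $g\in\mathcal K_0^*$, put
$$I_\sigma(g)=\sum_{j\in\Z}Q^j\ord_{\Fr^j\sigma}(g).$$
Then $I_\sigma$ is a homomorphism and $I_\sigma(\varphi g)=I_\sigma(g)$.

The factor $1-\theta_i\widehat{\theta_i}^{\,-q_i^j}$ has order $\iota_iq_i^j$ at $\sigma$ if $\sigma(\theta_i)^{q_i^j}=\theta_i$, and order $0$ otherwise. So $I_\sigma(\delta_i)=\iota_iq_i^J$ if $\sigma(\theta_i)^{q_i^J}=\theta_i$ for some $J\in\Z$, and $I_\sigma(\delta_i)=0$ if there is no such $J$. In the first case $q_i^J\lambda(\sigma)=1$. Therefore
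\begin{equation}\label{orbit}
I_\sigma(\delta^n)=\lambda(\sigma)^{-1}\sum_in_i\iota_i\chi_i(\sigma).
\end{equation}

If a positive power of $\Omega^n$ lies in $\mathcal K$, then a further power $g=\Omega^{Nn}$ lies in $\mathcal K_0$. As $\delta^{Nn}=g/\varphi g$, the expression \eqref{orbit} vanishes for all $\sigma$.

Conversely, suppose that \eqref{orbit} vanishes for all $\sigma$, and put $E=\operatorname{div}(\delta^n)$. We solve $E=\Fr^*D-D$ in divisors with rational coefficients, one orbit at a time. On a finite orbit, $\Fr^*$ is $Q$ times a permutation, so $\Fr^*-1$ is invertible. On an infinite orbit, let $E_j$ be the coefficient of $E$ at $\Fr^j\sigma$, and take $D_j=-\sum_{t\geq j}Q^{t-j}E_t$. Then $QD_{j+1}-D_j=E_j$, and $(D_j)$ has finite support because $I_\sigma(\delta^n)=0$.

We have $(Q-1)\deg D=0$. The endomorphism $\Fr^*-1$ of $\mathrm{Pic}^0(X)$ is dual to the Lang isogeny, so it has finite kernel. Hence $ND=\operatorname{div}(g)$ for some $N\geq1$, and $\delta^{Nn}=c\,\varphi(g)/g$ with $c\in\kb^*$. Since $\delta^{Nn}(0)=1$, comparing lowest terms in $z$ gives $c=1$. So $g\Omega^{Nn}$ is fixed by $\varphi$, and $\Omega^{Nn}\in\mathcal K_0$.
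\end{proof}

\subsection{Proof of Theorem \ref{rings}}

\begin{proof}[Proof of (1)]
Let $W=\operatorname{diag}(\Omega_1^{-1},\dots,\Omega_m^{-1})$, so that $\Gamma_W\subset\mathbb G_m^m$. A character $n\in\Z^m$ is trivial on $\Gamma_W$ exactly when $\Omega^n\otimes1=1\otimes\Omega^n$, that is, when $\Omega^n\in\mathcal K$. By Lemma \ref{torus}, these characters form a group of rank $m-\varrho$. Hence $\dim\Gamma_W=\varrho$. Theorem \ref{galois}, Proposition \ref{special} and \eqref{values} now give $\trd_{\kb}\Pi=\varrho$.

If $\Omega^n\in\mathcal K$, then the series $\Omega^n$ is algebraic over $\kb(z)$, so its value at $u$ lies in $\kb$. This produces $m-\varrho$ independent monomial relations, and the transcendence degree shows that there are no more.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume that the $S_i$ are finite and that $S_i\subset E_i:=\kb(\Psi_i(u))$. Put $\Gamma=\Gamma_\Psi$ and $\Gamma_i=\Gamma_{\Psi_i}$. Only dimensions matter, so we identify these groups with their $\kb$-points.

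An element $\gamma\in\Gamma_i$ is block diagonal. Its first block is a scalar $\rho_i(\gamma)$. Every other block is lower triangular, with diagonal
$$\big(\rho_i(\gamma)^{w_0},\dots,\rho_i(\gamma)^{w_r}\big),\qquad w_0<\dots<w_r.$$
Indeed, these conditions define a group containing $\Psi_i$. Thus $N_i=\ker\rho_i$ consists of unipotent matrices. Let $N\subset\prod_iN_i$ be the kernel of $(\rho_1,\dots,\rho_m):\Gamma\to\Gamma_W$. By Theorem \ref{galois} and Proposition \ref{special},
$$\dim N_i=\trd_{\kb(\tpi_{A_i})}E_i,\qquad\dim N=\trd_\Pi(E_1\cdots E_m).$$
It is therefore enough to prove that $\dim N\geq\sum_i\dim N_i$.

Fix $i$, and let $j\neq i$. By Lemma \ref{distinct}, the nonzero indicator functions $\chi_i$ and $\chi_j$ are distinct, hence linearly independent. By the proof of (1), $(\rho_i,\rho_j)$ maps $\Gamma$ onto $\mathbb G_m^2$. Choose $\gamma\in\Gamma$ such that $\rho_j(\gamma)=1$ and $\rho_i(\gamma)$ is not a root of unity. Raising $\gamma$ to a suitable power of $p$, we may assume that its $j$-th component is trivial. The map
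$$\kappa_j:\Gamma\to\Gamma,\qquad x\mapsto\gamma x\gamma^{-1}x^{-1},$$
acts on each component separately. It makes the $j$-th component trivial, and it keeps trivial components trivial.

Moreover, $\kappa_j$ induces an injective map $N_i\to N_i$. Indeed, if $x,x'\in N_i$ have the same image, then $x^{-1}x'$ commutes with the $i$-th component of $\gamma$. Each block of that component has distinct eigenvalues. So $x^{-1}x'$ is diagonalizable as well as unipotent, and $x=x'$.

Now lift any $x\in N_i$ to $\Gamma$, and apply all the $\kappa_j$, $j\neq i$, in turn. The result is an element of $\Gamma$ that is trivial outside the $i$-th component. That component is the image of $x$ under an injective morphism $N_i\to N_i$. Hence the intersection of $N$ with the factor $N_i$ has dimension $\dim N_i$. This holds for every $i$, which proves the inequality.
\end{proof}

\subsection{Application to zeta values}

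Let $\zeta_A(n)=\sum_aa^{-n}$, where $a$ runs over the monic polynomials in $A$.

\begin{cor}
Let $A=\F_q[\theta]$ run over any set of pairwise inequivalent base rings, and let $n$ run over the positive integers divisible neither by $p$ nor by $q-1$. Then all the numbers $\zeta_A(n)$ are algebraically independent over $\kb$.
\end{cor}

\begin{proof}
Chang and Yu \cite{CY} proved that, for a fixed $A$, these numbers and $\tpi_A$ are algebraically independent. Apply Theorem \ref{rings}(2).
\end{proof}

\begin{cor}
For pairwise inequivalent base rings, the fields $\mathbf P_{A_1},\dots,\mathbf P_{A_m}$ are linearly disjoint over $\kb$ if and only if $\chi_1,\dots,\chi_m$ are linearly independent. This condition holds in each of the following cases:
\begin{enumerate}
\item the $q_i$ are distinct, and the $\theta_i$ are arbitrary;
\item $A_i=\F_q[P_i(\theta)]$, where $|\theta|>1$ and the $P_i\in\F_q[x]$ have distinct degrees prime to $p$.
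\end{enumerate}
\end{cor}

\begin{proof}
Each $\tpi_{A_i}$ is transcendental, so the criterion follows from Theorem \ref{rings}. In both cases we find $\sigma_i\in H_{A_i}$ for which the matrix $(\chi_j(\sigma_i))$ is triangular.

In (1), take $\sigma_i$ with $\sigma_i\theta_i=\theta_i^{q_i}$. Then $\lambda(\sigma_i)=q_i$, so $\chi_j(\sigma_i)=0$ when $q_j>q_i$.

In (2), let $\zeta$ be a root of unity of order $\deg P_i$. By Hensel's lemma, the equation $P_i(x)=P_i(\theta)$ has a root with $|x-\zeta\theta|<|\theta|$. Take $\sigma_i$ with $\sigma_i\theta=x$. If $P_j(x)=P_j(\theta)^{q^n}$, then absolute values give $n=0$, and leading terms give $\zeta^{\deg P_j}=1$. So $\chi_j(\sigma_i)=0$ when $\deg P_j<\deg P_i$.
\end{proof}

\section{Appendix: Proof of Theorem \ref{transc}}

\subsection{A criterion along generic sequences}

Let $\mathcal U$ be an ultrafilter on a set $S$. The words ``almost all $s$'' refer to $\mathcal U$. Let $(D_s)$ be positive real numbers tending to infinity along $\mathcal U$. We work in the field $\C_\infty^S/\mathcal U$, which contains $\C_\infty$ diagonally. Let $K^\flat$ be its subfield of classes of sequences $(y_s)$ in $K$ with $h(y_s)=O(D_s)$.

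Let $x\in(K^\flat)^l$ satisfy $|x_{j,s}|\leq e^{-cD_s}$ for some $c>0$, all $j$ and almost all $s$. Every $g$ in the ring $K\{z\}$ of convergent series in $z_1,\dots,z_l$ then has a value $g(x)$ in this ultrapower.

The auxiliary function below is classical in Mahler's method. Our version is close to those of \cite{AF23} and \cite{CZ}.

\begin{prop}\label{criterion}
Assume that $x_1,\dots,x_l$ are algebraically independent over $K$. If $g_1,\dots,g_n\in K\{z\}$ are algebraically independent over $K(z)$, then $g_1(x),\dots,g_n(x)$ are algebraically independent over $K^\flat$.
\end{prop}

\begin{proof}
Suppose not. The $g_i(x)$ are then dependent over a finitely generated extension of $K(x)$ inside $K^\flat$. Let $w=(w_1,\dots,w_a)$ be a transcendence basis of this extension. The $g_i(x)$ are dependent over $K(x,w)$, so $R(x,w,g(x))=0$ for a nonzero polynomial $R$ over $K$. Put
$$F(z,W)=R(z,W,g(z))\in K\{z\}[W].$$
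Then $F\neq0$ and $F(x,w)=0$. Let $b$ be the degree of $F$ in $W$, and let $\nu$ be its order at $z=0$.

Let $J$ be a large integer, and put $\tau=\lfloor(1+b)^{-a/l}J^{1+1/l}\rfloor$. We look for $P_0,\dots,P_J\in K[z,W]$, not all zero and of degree at most $J$ in each variable, such that $\sum_jP_jF^j$ has order at least $\tau$ at $z=0$. There are $(J+1)^{1+l+a}$ unknowns. The number of linear conditions is at most $\tau^l(J+1)^a(1+b)^a$, which is smaller. So such polynomials exist.

Let $j_0$ be the least index with $P_{j_0}\neq0$, and put
$$E=\sum_{j\geq j_0}P_jF^{j-j_0}.$$
The order at $z=0$ is additive on $K[W][\![z]\!]$, so $E$ has order at least $\tau-J\nu$. Its degree in each $W_j$ is at most $J(1+b)$. The element
$$y=E(x,w)=P_{j_0}(x,w)\in K^\flat$$
is nonzero, because the family $(x,w)$ is algebraically independent over $K$.

By the product formula, there is a constant $\kappa$ with $\big|\log|v|\big|\leq\kappa h(v)$ for all $v\in K^*$. In particular, $\log|w_{j,s}|\leq O(D_s)$. The two expressions for $y$ thus give, for almost all $s$,
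$$-C_1JD_s-O(1)\ \leq\ \log|y_s|\ \leq\ -c(\tau-J\nu)D_s+C_2JD_s+O(1).$$
Here $C_1$ and $C_2$ are independent of $J$ and $s$, and the terms $O(1)$ are bounded independently of $s$. Dividing by $D_s$ and passing to the limit, we get $c\tau\leq(c\nu+C_1+C_2)J$. This is false for large $J$.
\end{proof}

\subsection{Construction of a generic sequence}

Keep the hypotheses of Theorem \ref{transc}. Let $S$ be the additive semigroup $(\Z_{\geq1})^r$. For $s\in S$, let $\phi_s$ be the monomial map
$$\phi_s(\mathbf z_1,\dots,\mathbf z_r)=\big(\mathbf z_1^{d_1^{s_1}},\dots,\mathbf z_r^{d_r^{s_r}}\big).$$
Then $\phi_{s+s'}=\phi_s\circ\phi_{s'}$. Put $x_s=\phi_s(\beta_1,\dots,\beta_r)$. The next lemma takes the place of the vanishing theorem used in characteristic zero.

\begin{lm}\label{generic}
There is an ultrafilter on $S$ along which $d_1^{s_1}\to\infty$ and $d_i^{s_i}/d_1^{s_1}\to1$ for all $i$, and for which the coordinates of $x=(x_s)$ are algebraically independent over $\kb$.
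\end{lm}

\begin{proof}
\emph{Step 1: the ultrafilter.} For $\varepsilon>0$, the set
$$S_\varepsilon=\{s\in S:\ |s_i\log d_i-s_1\log d_1|<\varepsilon\text{ for all }i\}$$
is nonempty, by Dirichlet's theorem on simultaneous approximation. Also $S_\varepsilon+S_\varepsilon\subset S_{2\varepsilon}$. So the ultrafilters containing every $S_\varepsilon$ form a nonempty compact subsemigroup of the Stone--\v{C}ech compactification of $S$. By the Ellis--Numakura theorem \cite[Theorem 2.5]{HS}, it contains an idempotent $\mathcal U$. Idempotence means that
\begin{equation}\label{idem}
V\in\mathcal U\iff\big\{s:\{s':s+s'\in V\}\in\mathcal U\big\}\in\mathcal U.
\end{equation}
As $S$ has no idempotent, $\mathcal U$ is not principal. Only finitely many elements of $S_1$ have a given first coordinate, so the stated limits hold.

\emph{Step 2: an endomorphism.} Let $\mathfrak p$ be the ideal of polynomials over $\kb$ that vanish at $x$. If $P\in\mathfrak p$, then \eqref{idem} shows that $P\circ\phi_s\in\mathfrak p$ for almost all $s$. As $\mathfrak p$ is finitely generated, a single $s$ works for all $P$. We obtain an endomorphism $\phi$ of $\kb[x]$ that sends each coordinate $x_a$ to $x_a^{m_a}$, where $m_a=d_i^{s_i}$ if $a$ belongs to the $i$-th group of variables. The domain $\kb[x]$ is integral over the image of $\phi$, so the two rings have the same dimension. Hence $\phi$ is injective, and it extends to $\mathcal E=\kb(x)$.

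Let $x_B=(x_a)_{a\in B}$ be a transcendence basis of $\mathcal E$ over $\kb$. Computing $[\mathcal E:\kb(\phi x_B)]$ in two ways, and using $[\phi\mathcal E:\kb(\phi x_B)]=[\mathcal E:\kb(x_B)]$, we find
\begin{equation}\label{degree}
[\mathcal E:\phi\mathcal E]=\prod_{a\in B}m_a.
\end{equation}

\emph{Step 3: separating the bases.} Suppose that $\mathfrak p\neq0$. Let $I$ be a minimal set of indices such that $x_I$ is algebraically dependent, and put $t=|I|$. No coordinate of $x$ lies in $\kb$, so $t\geq2$.

For distinct $a,b\in I$, extend $I\setminus\{a\}$ to a set $B$ indexing a transcendence basis. Then $(B\cup\{a\})\setminus\{b\}$ also indexes a transcendence basis, and \eqref{degree} gives $m_a=m_b$. The integers $d_i^{s_i}$ are distinct, so $I$ lies in a single group of variables, say the $i$-th. Since $t\geq2$, the integer $m=d_i^{s_i}$ is not a power of $p$. Let $m'>1$ be its largest divisor prime to $p$.

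\emph{Step 4: a single base.} The field $\mathcal E_I=\kb(x_I)$ is stable under $\phi$. As in \eqref{degree}, the extension $\mathcal E_I/\phi^j\mathcal E_I$ has degree $m^{j(t-1)}$ for every $j\geq1$. Put $M=m'^{\,j}$. The inseparable degree is a power of $p$, so the separable degree is at least $M^{t-1}$. The extension is generated by $m^j$-th roots and $\kb$ contains all roots of unity, so it is normal. It therefore has at least $M^{t-1}$ automorphisms, each of the form $x_a\mapsto\zeta_ax_a$ with $\zeta_a^M=1$.

The relations among the $x_a$, $a\in I$, are generated by one irreducible polynomial $P$. Each of the above automorphisms multiplies $P$ by a scalar. Hence $\zeta^\mu=1$ for every $\mu$ in the lattice $\Lambda\subset\Z^I$ spanned by the differences of the exponents of $P$. The number of such $\zeta$ is $O(M^{t-\operatorname{rank}\Lambda})$. Letting $j\to\infty$, we obtain $\operatorname{rank}\Lambda\leq1$.

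Since the $x_a$ are nonzero, $P$ is not a monomial. So $\Lambda=\Z\mu$ with $\mu\neq0$, and the equation $P(x_I)=0$ gives $x_I^\mu\in\kb$. But $x_I^\mu$ is represented by the sequence $s\mapsto(\beta_i^\mu)^{d_i^{s_i}}$, and $\beta_i^\mu$ is not a root of unity. As $s_i\to\infty$ along $\mathcal U$, this sequence is not constant on any set in $\mathcal U$. This contradiction shows that $\mathfrak p=0$.
\end{proof}

\subsection{End of the proof}

Choose $K$ containing all the data. Take $\mathcal U$ and $x$ as in Lemma \ref{generic}, and put $D_s=d_1^{s_1}$. Then $x$ satisfies the hypotheses of Proposition \ref{criterion}. Write $f=(f_1,\dots,f_r)$, $\beta=(\beta_1,\dots,\beta_r)$ and $t_i=\trd_{K(\mathbf z_i)}(f_i)$.

Power series rings in disjoint sets of variables are linearly disjoint over $K$. So $f$ has transcendence degree $\sum_it_i$ over $K(\mathbf z_1,\dots,\mathbf z_r)$. Admissibility gives $f(x)=Uf(\beta)$ for a matrix $U$ over $K^\flat$. Proposition \ref{criterion} then yields
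$$\trd_K\big(f(\beta)\big)\ \geq\ \trd_{K^\flat}\big(f(\beta)\big)\ \geq\ \trd_{K^\flat}\big(f(x)\big)\ \geq\ \sum_it_i.$$

Conversely, any $t_i+1$ coordinates of $f_i$ satisfy a nontrivial polynomial relation over $K[\mathbf z_i]$. By Lemma \ref{generic}, there is an $n$ such that these finitely many relations all remain nontrivial at $\mathbf z_i=\beta_i^{d_i^n}$. Thus $f_i(\beta_i^{d_i^n})$ has transcendence degree at most $t_i$. Since $U_n$ is invertible, so does $f_i(\beta_i)$. Summing over $i$ proves Theorem \ref{transc}. \qed

\begin{thebibliography}{99}

\bibitem{AF23} B. Adamczewski and C. Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's method}, C. R. Math. Acad. Sci. Paris 361 (2023).

\bibitem{AFa} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables and finite automata}, with an \emph{Addendum}, Ann. of Math. (2026).

\bibitem{AFb} B. Adamczewski and C. Faverjon, \emph{Linear disjointness and values of Mahler $M$-functions}, arXiv:2611.12396.

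\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic sequences}, Cambridge University Press, 2003.

\bibitem{ABP} G. Anderson, W. D. Brownawell and M. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. 160 (2004).

\bibitem{Ch} C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. 150 (2014).

\bibitem{CP} C.-Y. Chang and M. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, J. Amer. Math. Soc. 25 (2012).

\bibitem{CPY} C.-Y. Chang, M. Papanikolas and J. Yu, \emph{Frobenius difference equations and algebraic independence of zeta values in positive equal characteristic}, Algebra Number Theory 5 (2011).

\bibitem{CY} C.-Y. Chang and J. Yu, \emph{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. 216 (2007).

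\bibitem{CZ} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem{De98} L. Denis, \emph{Ind\'ependance alg\'ebrique de diff\'erents $\pi$}, C. R. Acad. Sci. Paris 327 (1998).

\bibitem{De06} L. Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. 74 (2006).

\bibitem{Es} G. Estienne, \emph{Mahler's method and Carlitz logarithms}, arXiv:2603.18832.

\bibitem{Fe} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle : un analogue du th\'eor\`eme de Ku. Nishioka}, Ann. Inst. Fourier 68 (2018).

\bibitem{GT} A. Goto and T. Tanaka, \emph{Algebraic independence of the values of functions satisfying Mahler type functional equations under the transformation represented by a power relatively prime to the characteristic of the base field}, J. Number Theory 184 (2018).

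\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, de Gruyter, 1998.

\bibitem{La} S. Lang, \emph{Algebra}, 3rd edition, Springer, 2002.

\bibitem{LvdP} J. H. Loxton and A. J. van der Poorten, \emph{Algebraic independence properties of the Fredholm series}, J. Austral. Math. Soc. 26 (1978).

\bibitem{Ma} D. Matsuzuki, \emph{Multiple zeta values with varying constant fields}, arXiv:2407.00403.

\bibitem{Pa} M. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. 171 (2008).

\bibitem{Pe} F. Pellarin, \emph{An introduction to Mahler's method for transcendence and algebraic independence}, arXiv:1005.1216.

\end{thebibliography}

\end{document}
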